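\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathbb G}
\newcommand{\Q}{\mathsf Q}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Minimax and adaptive estimation of\\ locally stationary Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study localized least squares estimation for a multivariate Hawkes process whose baseline and kernel change slowly over a period of length $T$. If the kernel has smoothness $\alpha$ in the lag and $\beta$ in time, its minimax rate at a fixed time is $T^{-1/(2+1/\alpha+1/\beta)}$. This holds for all $\alpha,\beta>0$, for finite memory and for every integrable power-law tail. Under finite memory the baseline has the faster minimax rate $T^{-\beta/(2\beta+1)}$, whatever the smoothness in the lag, and we also find the price of not knowing $\alpha$ and $\beta$. It is a constant factor for the kernel and a logarithmic factor for the baseline.
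\end{abstract}

\section{Introduction}

In a Hawkes process each event raises the hazard of later events. The process is described by a vector of baseline hazards and a matrix of kernel functions. When both change slowly, it is locally stationary in the spirit of \cite{D1996}, and the kernel depends on two arguments, the lag and the rescaled time. This paper determines how accurately baseline and kernel can be estimated at a given time.

Most nonparametric theory concerns stationary processes. In \cite{RBS2010} penalized least squares estimators are shown to be minimax up to logarithmic factors, for a restricted range of H\"older exponents. The paper \cite{HRR2015} proves oracle inequalities for the LASSO, \cite{BM2016} solves empirical Wiener--Hopf equations, and \cite{DRR2020} gives posterior contraction rates. For kernels of bounded support, \cite{DR2026} obtains efficiency bounds and a Bernstein--von Mises theorem for smooth functionals such as the baseline. The paper \cite{HM2026} shows that the branching ratio cannot be estimated at rate $T^{-1/2}$ uniformly over classes with heavy tails.

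Among nonstationary models, a varying baseline is treated in \cite{CH2013}, and parametric kernels with varying parameters in \cite{CP2018} and \cite{DGL2025}. The papers \cite{RSS2016} and \cite{RS2019} introduce locally stationary Hawkes processes and estimate their local spectra. Closest to our work are the paper of Mammen \cite{M2017} and its journal version by Mammen and M\"uller \cite{MM2023}, from which we take the model and the estimator. Our comparisons of assumptions refer to \cite{M2017}.

The process $N=(N^{(1)},\dots,N^{(d)})^\intercal$ lives on $(-\infty,T]$, is observed on $[0,T]$, and has intensity
\begin{equation}\label{model}
\lambda(t)=\nu\Big(\frac tT\Big)+\int_{-\infty}^{t-}\mu\Big(t-s;\frac tT\Big)\dd N_s .
\end{equation}
Let $\nu_1$ be the first entry of $\nu$, and $\mu_1$ the first row of $\mu$, written as a column. For a fixed $x_0\in(0,1)$ the targets are $\nu^*=\nu_1(x_0)$ and $\mu^*=\mu_1(\cdot\,;x_0)$. We put $t_0=x_0T$.

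Theorem 1 of \cite{M2017} bounds both estimation errors by $O_P(\varepsilon_T+\sqrt{J/(hT)})$. Here $h$ is a bandwidth, $J$ a spline dimension and $\varepsilon_T$ a uniform approximation error. The kernel must have bounded support and be differentiable in time, its envelope over time must be subcritical, and $J(\log T)^5/\sqrt{hT}$ must tend to zero. The last condition excludes the best choice of $J$ unless the smoothness in the lag exceeds $1/2$. We improve this theorem in four ways.
\begin{itemize}
\item The bound holds whenever $J/(hT)\to0$, which is the whole range in which it is informative. It needs only $L^2$ approximation and a weaker stability condition, and it extends to unbounded support (Theorem \ref{th1}).
\item Under finite memory the term $\sqrt{J/(hT)}$ for the baseline can be replaced by $1/\sqrt{hT}$, the spline bias gains a factor $1/J$, and there is a normal limit (Theorem \ref{th2}).
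\item The resulting rates are minimax for all degrees of smoothness. For the kernel this includes all integrable power-law tails (Theorem \ref{th3}).
\item Under finite memory, data-driven choices of $h$ and $J$ attain the best possible adaptive rates (Theorem \ref{th4}).
\end{itemize}
We do not obtain sharp constants. For unbounded support we do not treat adaptation, and we do not determine the optimal rate for the baseline.

The main step is a Hilbert--Schmidt bound for the empirical Gram matrix. It shows that the squared fluctuations of its $J^2$ entries add up to $O(J/(hT))$, not $O(J^2/(hT))$. For series regression with independent data, a similar extension of the range of $J$ is in \cite{BCCK2015}. For the baseline we use the duality argument of Aubin and Nitsche and Nirenberg's method of difference quotients, both familiar from elliptic equations. The regularity of a related dual function is studied in \cite{DR2026}, under H\"older conditions on the kernel. Our regularity lemma needs no smoothness of the kernel.

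Section \ref{secest} defines the estimators, Section \ref{secas} states the results, and Section \ref{secpr} contains the proofs.

\section{Estimation strategy}\label{secest}

Choose a bandwidth $h$ and a maximal lag $A\ge1$. Put $n=hT$ and $z_t=(t-t_0)/n$, and assume that $n\ge1$ and $[t_0-n-A,t_0+n]\subset[0,T]$. For vector functions we write $\|f\|_p^p=\sum_m\int|f^{(m)}|^p$. Functions of the lag are extended by zero. Fix $q\ge1$, and let $\HH$ be the space of pairs $\theta=(a,g)$ with
\[
a(z)=\sum_{k=0}^{q-1}a_kz^k,\qquad g(u,z)=\sum_{k=0}^{q-1}g_k(u)z^k,\qquad a_k\in\R,\quad g_k\in L^2([0,A],\R^d).
\]
We put $\|a\|^2=\sum_ka_k^2$, $\|g\|^2=\sum_k\|g_k\|_2^2$ and $\|\theta\|^2=\|a\|^2+\|g\|^2$. The largest of the numbers $|a_k|$ and $\|g_k\|_\infty$ is denoted by $\|\theta\|_\infty$. Each $\theta$ defines a trial intensity
\[
X_\theta(t)=a(z_t)+\int_{t-A}^{t-}g(t-s,z_t)^\intercal\dd N_s .
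\]
Let $V$ be any space of bounded functions $[0,A]\to\R^d$ of dimension $J\ge1$, and let $\HH_V$ consist of the $\theta$ with all $g_k\in V$. Let $K$ be a probability density of bounded variation that vanishes outside $[-1,1]$. The estimator $\hat\theta=(\hat a,\hat g)$ minimizes
\begin{equation}\label{crit}
\rho(\theta)=\frac1n\int K(z_t)X_\theta(t)^2\dd t-\frac2n\int K(z_t)X_\theta(t)\dd N^{(1)}_t
\end{equation}
over $\HH_V$. If there is no unique minimizer, we put $\hat\theta=0$. We set
\[
\hat\nu^*=\hat a(0),\qquad \hat\mu^*=\hat g(\cdot,0).
\]
For a spline space $V$ this is the estimator of \cite{M2017}.

We say that the process has \emph{finite memory} if $\mu(u;x)=0$ for $u>1$, and we then take $A=1$. Any other known bound on the support reduces to this case by a change of the time unit. A \emph{spline space} is a space of splines on $[0,1]$ with values in $\R^d$, of a fixed order $r$, with equidistant knots of any multiplicity.

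For finite memory we also define data-driven estimators. Put $\ell=\log T$, and let $\NN$ be the set of powers of two in $[e^{\sqrt\ell},T/\ell]$. Let $V_j$ be the space of piecewise polynomials of order $r$ on $2^j$ equal cells. We use the one-sided kernels $K^-=\one_{[-1,0)}$ and $K^+=\one_{(0,1]}$. Given estimators $b_n$ and decreasing thresholds $\sigma_n$ for $n\in\NN$, the rule of Goldenshluger and Lepski \cite{L1990,GL2011} selects $b_{\hat n}$, where $\hat n$ minimizes
\begin{equation}\label{lepski}
\sigma_n+\max_{n'\in\NN,\,n'\le n}\big(\|b_n-b_{n'}\|-2\sigma_{n'}\big)_+ .
\end{equation}

For the kernel we fit candidates to the data before $t_0$ and compare them on the data after $t_0$.
\begin{enumerate}
\item For $n\in\NN$ and $2^j\le n$ compute $\hat\theta$ with $K^-$ and $V_j$. Let $\theta_{n,j}$ be the point nearest to $\hat\theta$ in the convex set $\{\theta\in\HH_{V_j}:\|\theta\|_\infty\le\ell\}$.
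\item For $n\in\NN$ let $\bar\theta_n=(\bar a_n,\bar g_n)$ minimize \eqref{crit}, with window $n$ and kernel $K^+$, among the candidates $\theta_{n',j}$ with $n'\ge n$. Here a candidate is rewritten for the window $n$ by multiplying its $k$th coefficients by $(n/n')^k$. This does not change its trial intensity and does not increase its norms.
\item Let $\tilde\mu$ be selected by \eqref{lepski} from $b_n=\bar g_n(\cdot,0)$, with the $L^2$ norm and $\sigma_n=\ell^2/\sqrt n$.
\end{enumerate}
This procedure involves no unknown constants.

For the baseline let $b_n$ be $\hat\nu^*$, computed with $K^+$ and $V_j$, where $2^j\le\sqrt n<2^{j+1}$, and truncated to $[0,\ell]$. The estimator $\tilde\nu$ is selected by \eqref{lepski} with $\sigma_n=\tau\sqrt{\ell/n}$, for a constant $\tau$.

\section{Asymptotic analysis}\label{secas}

Define
\[
\M f(t)=\int_{-\infty}^t\mu(t-s;t/T)f(s)\dd s,\qquad \M^*f(s)=\int_s^T\mu(t-s;t/T)^\intercal f(t)\dd t .
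\]
Then $\Lambda=\sum_{j\ge0}\M^j\nu(\cdot/T)$ is the mean intensity. The function $w=\sum_{j\ge0}\M^{*j}\one$ gives the mean size of the family of an individual in the branching representation of $N$. We use the following assumptions, with a fixed constant $B\ge4$.

\begin{itemize}
\item[(A1)] Entrywise, $B^{-1}\le\nu\le B$, $0\le\mu\le B$, $\Lambda\le B$ and $w\le B$.
\item[(A2)] There is $\theta^*=(a^*,g^*)\in\HH_V$ such that, for $|t-t_0|\le n$,
\[
\|\mu_1(\cdot\,;t/T)-g^*(\cdot,z_t)\|_2\le\varepsilon,\qquad |\Lambda^{(1)}(t)-\E X_{\theta^*}(t)|\le\varepsilon .
\]
The first norm is taken over all lags in $(0,\infty)$.
\item[(A3)] The process has finite memory and $V$ is a spline space. There are bounded sequences $\varepsilon_1,\varepsilon_2$ and $\theta^\dagger=(a^\dagger,g^\dagger)\in\HH$ such that, for $|t-t_0|\le n$,
\[
|\nu_1(t/T)-a^\dagger(z_t)|+\|\mu_1(\cdot\,;t/T)-g^\dagger(\cdot,z_t)\|_2\le\varepsilon_1,\qquad \dist_{L^2}(\mu_1(\cdot\,;t/T),V)\le\varepsilon_2 .
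\]
\end{itemize}

Thus $\varepsilon_1$ is the approximation error in time and $\varepsilon_2$ is the error in the lag. The approximation condition of \cite{M2017} implies (A2) and (A3) with $\varepsilon,\varepsilon_1,\varepsilon_2=O(\varepsilon_T)$.

The stability condition of \cite{M2017} is that $\int\sup_x\mu(u;x)\dd u$ has spectral radius below one. It clearly implies that $\Lambda$ and $w$ are bounded. Stability at each time is also enough, under continuity. Suppose that $\mu$ has an integrable envelope, that it is uniformly continuous in $x$ for each $u$, and that the spectral radii of $G(x)=\int\mu(u;x)\dd u$ are at most $\varrho<1$. For some $j$, all row and column sums of all $G(x)^j$ are then at most $1/4$. By dominated convergence, $\M^j\one\le\one/2$ and $\M^{*j}\one\le\one/2$ for large $T$, so that $\Lambda$ and $w$ are bounded.

\begin{theorem}\label{th1}
Assume (A1) and (A2). There is a constant $C$, depending only on $B,d,q,K$, such that for all $y>0$
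\[
\PP\Big(\|\hat\mu^*-\mu^*\|_2>y\Big(\varepsilon+\sqrt{\frac J{hT}}\Big)\Big)\le\frac C{y^2}+\frac{CAJ}{hT}.
\]
The same bound holds with $A^{-1/2}\big(|\hat\nu^*-\nu^*|-B\|\mu^*\one_{(A,\infty)}\|_1\big)$ in place of $\|\hat\mu^*-\mu^*\|_2$.
\end{theorem}

For finite memory, much more can be said about the baseline. Fix $c_0\in\R$ and a Lipschitz function $f:[0,1]\to\R^d$, and put
\[
L(\theta)=c_0a(0)+\int_0^1f(u)^\intercal g(u,0)\dd u,\qquad L^*=c_0\nu^*+\int_0^1f(u)^\intercal\mu^*(u)\dd u .
\]
This covers the baseline and the branching ratios $\int\mu^{(1,m)}(u;x_0)\dd u$.

\begin{theorem}\label{th2}
Assume (A1), (A3) and $J/(hT)\to0$. Then
\[
L(\hat\theta)-L^*=O_P\Big(\varepsilon_1+\frac{\varepsilon_2}J+\frac1{\sqrt{hT}}\Big),
\]
uniformly over the parameters that satisfy the assumptions. If in addition $L\ne0$, $J\to\infty$, $\varepsilon_2\to0$ and $\sqrt{hT}(\varepsilon_1+\varepsilon_2/J)\to0$, then $(L(\hat\theta)-L^*)/s_T$ converges in law to $N(0,1)$, for a deterministic sequence $s_T\asymp(hT)^{-1/2}$.
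\end{theorem}

The lower bound of \cite{HM2026} shows that finite memory cannot simply be dropped here.

We turn to optimality. Let $\alpha,\beta>0$ and $\gamma\in(1,\infty]$, and take orders $r>\alpha$ and $q\ge\beta$. The $\beta$-H\"older norm of a function is the largest of the sup norms of its derivatives of order less than $\beta$ and the H\"older constant of exponent $\beta+1-\lceil\beta\rceil$ of the last of them. For $f$ on $[0,1]$ put $|f|_\alpha=\|f\|_2+\sup_{\delta>0}\delta^{-\alpha}\omega_r(f,\delta)$, where $\omega_r$ is the $L^2$ modulus of smoothness of order $r$. Let $I_0=[0,1]$ and $I_i=[2^{i-1},2^i]$ for $i\ge1$. The class $\CC(\alpha,\beta,\gamma)$ consists of all $(\nu,\mu)$ that satisfy (A1) and, entrywise, the following two conditions.
\begin{itemize}
\item The maps $x\mapsto\nu(x)$ and $x\mapsto\mu(\cdot\,;x)\in L^1\cap L^2$ have $\beta$-H\"older norm at most $B$ on $(-\infty,1]$.
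\item For all $x$ and $i$, the restriction of $\mu(\cdot\,;x)$ to $I_i$, with its argument rescaled to $[0,1]$, has norm $|\cdot|_\alpha$ at most $B2^{-i\gamma}$. For $\gamma=\infty$ this means finite memory and the bound $B$ on $I_0$.
\end{itemize}
These classes accommodate exponential kernels, power laws $(1+u)^{-\gamma}$ and, for $\alpha\le1/2$, kernels with jumps. Put
\[
R_T=T^{-1/(2+1/\alpha+1/\beta)} .
\]

\begin{theorem}\label{th3}
Let $\alpha,\beta>0$ and $\gamma\in(1,\infty]$.
\begin{itemize}
\item[(a)] For $h=R_T^{1/\beta}$ and suitable $A$ and $V$, we have $\|\hat\mu^*-\mu^*\|_2=O_P(R_T)$ uniformly over $\CC(\alpha,\beta,\gamma)$.
\item[(b)] For $h=T^{-1/(2\beta+1)}$ and a spline space with $J\asymp\sqrt{hT}$, we have $\hat\nu^*-\nu^*=O_P(T^{-\beta/(2\beta+1)})$ uniformly over $\CC(\alpha,\beta,\infty)$. Smoothness in the lag is not used here.
\item[(c)] There is $c>0$ such that, for large $T$ and all estimators $\check\mu,\check\nu$,
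\[
\sup_{\CC(\alpha,\beta,\gamma)}\PP\big(\|\check\mu-\mu^*\|_2\ge cR_T\big)\ge c,\qquad
\sup_{\CC(\alpha,\beta,\gamma)}\PP\big(|\check\nu-\nu^*|\ge cT^{-\beta/(2\beta+1)}\big)\ge c .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{th4}
Fix $q$ and $r$, and let $\tau\ge\tau_0$, where $\tau_0$ depends only on $B,d,q,r$. For all $\alpha\in(0,r)$ and $\beta\in(0,q]$,
\[
\sup_{\CC(\alpha,\beta,\infty)}\E\|\tilde\mu-\mu^*\|_2^2=O(R_T^2),\qquad
\sup_{\CC(\alpha,\beta,\infty)}\E(\tilde\nu-\nu^*)^2=O\Big(\Big(\frac{\log T}T\Big)^{\frac{2\beta}{2\beta+1}}\Big).
\]
The logarithm cannot be avoided. Suppose that an estimator of $\nu^*$ has maximal mean squared error $O(T^{-\kappa})$ over some class $\CC(\alpha,\beta',\infty)$, where $\kappa>2\beta/(2\beta+1)$. Then its maximal mean squared error over $\CC(\alpha,\beta,\infty)$ is at least $c(\log T/T)^{2\beta/(2\beta+1)}$ for large $T$.
\end{theorem}

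The constants in Theorems \ref{th1} and \ref{th2} do not depend on $x_0$, so the window may be all of $[A,T]$. For a stationary process $\Lambda$ is constant. Hence $\varepsilon_1=0$ under finite memory, and the second condition in (A2) can always be met exactly by the choice of $a^*$. This gives the following result.

\begin{corollary}
Let $\nu>0$ and $\mu\ge0$ be bounded and independent of $x$, and let $\int\mu(u)\dd u$ have spectral radius below one. Use $q=1$ and uniform weights on $[A,T]$, and put $\varepsilon=\dist_{L^2}(\mu^*,V)$. If $AJ/T\to0$, then $\|\hat\mu^*-\mu^*\|_2=O_P(\varepsilon+\sqrt{J/T})$. For finite memory and a spline space, also $\hat\nu^*-\nu^*=O_P(\varepsilon/J+T^{-1/2})$.
\end{corollary}

\section{Proofs}\label{secpr}

Assumption (A1) is in force throughout. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $B,d,q,r,K$ and, where these occur, on $L,\alpha,\beta,\gamma$. We regard a time together with a type as one point $v=(t,l)$, and vector functions as scalar functions of $v$. For $v=(t,l)$ and $v'=(s,m)$ we put $\mu(v,v')=\mu^{(l,m)}(t-s;t/T)\one_{\{s<t\le T\}}$.

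We use the branching representation of \cite{HO1974}. Ancestors form a Poisson process with intensity $\nu$, and each individual $v'$ independently has a Poisson process of children with intensity $\mu(\cdot,v')$. Let $\PP_v$ be the law of the family $F$ of $v$, including $v$, and let $|F|$ be its size. The families of the ancestors form a Poisson process $\Pi$ with intensity measure $\Q=\int\PP_v\,\nu(v)\dd v$, and $N$ is their union. Write $F(f)=\sum_{v\in F}f(v)$, $N(f)=\int f\dd N$ and $\tilde N=N-\Lambda\dd v$, and let $\Q[\cdot]$ denote integration with respect to $\Q$. The joint cumulant of $N(f_1),\dots,N(f_j)$ is $\Q[F(f_1)\cdots F(f_j)]$. Cumulant bounds of this kind are used for stationary processes in \cite{HM2026}.

\begin{lemma}\label{lem1}
There is $\eta>0$, depending only on $B$, such that $\E_ve^{\eta|F|}\le e$ and, for $f,\phi\ge0$,
\[
\Q\big[e^{\eta|F|}F(f)\big]\le C\|f\|_1,\qquad
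\Q\Big[e^{\eta|F|}\sum_{v,v'\in F,\ v\ne v'}\phi(v,v')\Big]\le C\|\phi\|_1 .
\]
\end{lemma}

\begin{proof}
Put $\epsilon=1/(2B^3)$ and $\mu'(v,v')=e^{\epsilon w(v)}\mu(v,v')$. A prime marks the quantities that belong to this offspring intensity. On finite genealogies, $\PP_v'$ has log-density
\[
\epsilon\sum_{u\in F,\,u\ne v}w(u)-\sum_{u\in F}\M^*(e^{\epsilon w}-1)(u)
\]
with respect to $\PP_v$. Since $\M^*w=w-1$,
\[
\M^*(e^{\epsilon w}-1)\le\epsilon(1+\epsilon B)(w-1)\le\epsilon w-\epsilon/2 .
\]
So the log-density is at least $\epsilon|F|/2-1$. With $\eta=\epsilon/2$ we get $\E_v[e^{\eta|F|}G(F)]\le e\,\E_v'G(F)$ for all $G\ge0$. This gives the first claim. For the other two it remains to bound, under $\Q'$, the densities of individuals and of pairs in the same family.

We have $\M\Lambda=\Lambda-\nu\le(1-B^{-2})\Lambda$ and $B^{-1}\le\Lambda\le B$. Hence $\M'^j\one\le B^2e^{j\epsilon B}(1-B^{-2})^j$, which is summable in $j$. Let $\chi(u,v)$ be the mean density at $u$ of the descendants of $v$ under $\PP'_v$. Then
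\[
\int\chi(u,v)\dd v=\sum_{j\ge1}\M'^j\one(u)\le C,\qquad \chi(u,v)\le eB\sum_{j\ge0}\M'^j\one(u)\le C .
\]
Thus the density $\Lambda'=\nu+\int\chi(\cdot,v)\nu(v)\dd v$ of individuals is bounded. Sorting pairs by their last common ancestor, we find that their density is
\[
\chi(u,u')\Lambda'(u')+\chi(u',u)\Lambda'(u)+\int\chi(u,v)\chi(u',v)\Lambda'(v)\dd v ,
\]
and this is bounded as well.
\end{proof}

From now on we write $\lambda$ for $\lambda^{(1)}$, and $\dd M_t=\dd N^{(1)}_t-\lambda(t)\dd t$.

\begin{lemma}\label{lem2}
Let $f,f'\in L^1\cap L^2$.
\begin{itemize}
\item[(a)] $c\|f\|_2^2\le\Var N(f)\le C\|f\|_2^2$ and $\E[\lambda(t)\tilde N(f)^2]\le C\|f\|_2^2$.
\item[(b)] If $ff'=0$, then $|\E[N(f)N(f')]|\le C\|f\|_1\|f'\|_1$.
\item[(c)] If $\phi$ has bounded support, then
\[
\Var\iint\phi\dd\tilde N\dd\tilde N\le C\|\phi\|_2^2+C\int\phi(v,v)^2\dd v .
\]
\item[(d)] The number $N(I)$ of points in a time interval $I$ satisfies $\E e^{\eta N(I)}\le e^{C|I|}$.
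\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\Var N(f)=\Q[F(f)^2]$ and $F(f)^2\le|F|F(f^2)$, so Lemma \ref{lem1} gives the upper bound. An ancestor is childless with probability at least $e^{-B}$, which gives the lower bound. Next, $\lambda(t)=\nu_1(t/T)+N(f_t)$ with $0\le f_t\le B$. Therefore
\[
\E[\lambda(t)\tilde N(f)^2]=\Lambda^{(1)}(t)\Var N(f)+\Q[F(f_t)F(f)^2],
\]
and the last term is at most $B\Q[|F|^2F(f^2)]\le C\|f\|_2^2$.

(b) The product of the means is at most $B^2\|f\|_1\|f'\|_1$ in absolute value. The covariance $\Q[F(f)F(f')]$ involves only pairs of distinct individuals, and Lemma \ref{lem1} applies.

(c) Put $\Phi(F,F')=\sum_{v\in F,v'\in F'}\phi(v,v')$. After centering, the double integral is the sum of the second-order Wiener--It\^o integral of $\Phi$ and the first-order integral of $F\mapsto\Phi(F,F)$ with respect to $\Pi$. By the isometry for these integrals \cite[Chapter 12]{LP2018}, its variance is at most $2(\Q\otimes\Q)[\Phi^2]+\Q[\Phi(F,F)^2]$. Now use $\Phi(F,F')^2\le|F||F'|\sum_{v\in F,v'\in F'}\phi(v,v')^2$ and Lemma \ref{lem1}.

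(d) We have $\log\E e^{\eta N(I)}=\Q[e^{\eta F(I)}-1]\le\eta\Q[e^{\eta|F|}F(I)]\le C|I|$.
\end{proof}

We now study the quadratic part of the criterion. Put $\langle Y,Y'\rangle_n=n^{-1}\int K(z_t)Y(t)Y'(t)\dd t$, with associated seminorm $\|\cdot\|_n$, and
\[
\Delta(\theta,\theta')=\langle X_\theta,X_{\theta'}\rangle_n,\qquad \Gamma=\E\Delta,\qquad Z(\theta)=\frac1n\int K(z_t)X_\theta(t)\dd M_t .
\]
Write $\|\theta\|_\Gamma^2=\Gamma(\theta,\theta)$ and $X_\theta=\bar X_\theta+\tilde X_g$, where $\bar X_\theta=\E X_\theta$. We often use that, for polynomials of degree less than $q$ with values in a Hilbert space, the coefficient norm, the sup norm on $[-1,1]$ and the $L^2(K)$ norm are equivalent.

\begin{lemma}\label{lem3}
\begin{itemize}
\item[(a)] $\|\theta\|_\Gamma^2\asymp\|\bar X_\theta\|_n^2+\|g\|^2$ and $\|a\|^2\le CA\|\theta\|_\Gamma^2$. For $A=1$ we have $\|\theta\|_\Gamma\asymp\|\theta\|$. Moreover, $\E Z(\theta)^2\le C\|\theta\|_\Gamma^2/n$.
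\item[(b)] If $(\theta_i)$ is a $\Gamma$-orthonormal basis of $\HH_V$, then $\sum_{i,j}\E\big[(\Delta-\Gamma)(\theta_i,\theta_j)^2\big]\le CAJ/n$.
\item[(c)] If $A=1$ and $\theta\in\HH$, then $\E\sup_{\theta'\in\HH,\,\|\theta'\|\le1}(\Delta-\Gamma)(\theta,\theta')^2\le C\|\theta\|^2/n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem2}(a), $\Var X_\theta(t)\asymp\|g(\cdot,z_t)\|_2^2$. Also $|\bar X_\theta(t)-a(z_t)|\le C\sqrt A\|g\|$. These two facts give the statements on the norms. The last claim follows from
\[
\E Z(\theta)^2=\frac1{n^2}\int K(z_t)^2\,\E[\lambda(t)X_\theta(t)^2]\dd t,\qquad \E[\lambda(t)X_\theta(t)^2]\le C\bar X_\theta(t)^2+C\|g\|^2 .
\]

(b) For a process $Y$ put $U(Y)=\sup_{\|g'\|\le1}|\langle Y,\tilde X_{g'}\rangle_n-\E\langle Y,\tilde X_{g'}\rangle_n|$. The substitution $t=s+u$ gives
\begin{gather*}
\langle Y,\tilde X_{g'}\rangle_n=\sum_{k,m}\int_0^Ag_k'^{(m)}(u)\,\xi_{k,m}(u)\dd u,\\
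\xi_{k,m}(u)=\frac1n\int K(z_{s+u})z_{s+u}^k\,Y(s+u)\dd\tilde N^{(m)}_s .
\end{gather*}
Hence $\E U(Y)^2=\sum_{k,m}\int_0^A\Var\xi_{k,m}(u)\dd u$. If $Y=b$ is deterministic, then $\Var\xi_{k,m}(u)\le C\|b\|_n^2/n$ by Lemma \ref{lem2}(a). If $Y=\tilde X_g$, then $\xi_{k,m}(u)=n^{-1}\iint\phi\dd\tilde N\dd\tilde N$ with
\[
\phi\big((s,l),(s',l')\big)=\one_{\{l=m\}}K(z_{s+u})z_{s+u}^k\,g^{(l')}(s+u-s',z_{s+u}).
\]
Here $\|\phi\|_2^2\le Cn\|g\|^2$ and $\int\phi(v,v)^2\dd v\le Cn\sum_j|g_j(u)|^2$. We apply Lemma \ref{lem2}(c) and integrate over $u$. Altogether,
\begin{equation}\label{U}
\E U(b)^2\le\frac{CA}n\|b\|_n^2,\qquad \E U(\tilde X_g)^2\le\frac{CA}n\|g\|^2 .
\end{equation}
Now decompose
\begin{equation}\label{dec}
(\Delta-\Gamma)(\theta,\theta')=\langle\bar X_\theta,\tilde X_{g'}\rangle_n+\langle\tilde X_g,\bar X_{\theta'}\rangle_n+\big(\langle\tilde X_g,\tilde X_{g'}\rangle_n-\E\langle\tilde X_g,\tilde X_{g'}\rangle_n\big).
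\end{equation}
Fix $\theta=\theta_i$ and sum the squares over $\theta'=\theta_j$. Since $\|g'\|\le C\|\theta'\|_\Gamma$, the first and third terms contribute at most $CU(\bar X_\theta)^2+CU(\tilde X_g)^2$. By (a) and \eqref{U} this has mean at most $CA/n$. There are $q(J+1)$ values of $i$. In the double sum the second term contributes as much as the first, by symmetry.

(c) The first and third terms of \eqref{dec} are covered by \eqref{U}. The second equals
\[
\sum_ka_k'\langle\tilde X_g,z^k\rangle_n+\sum_{k,m}\int_0^1g_k'^{(m)}(u)\,\langle\tilde X_g,z^k\Lambda^{(m)}(\cdot-u)\rangle_n\dd u .
\]
By \eqref{U} each inner product has second moment at most $C\|g\|^2/n$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{lem3}(b), we have $\Delta\ge\Gamma/2$ on $\HH_V$ with probability at least $1-CAJ/n$. On this event the minimizer is unique and satisfies
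\begin{equation}\label{normal}
\Delta(\theta,\hat\theta)=Z(\theta)+\langle X_\theta,\lambda\rangle_n\qquad(\theta\in\HH_V).
\end{equation}
Put $\|Z\|_V^2=\sum_iZ(\theta_i)^2$, so that $\E\|Z\|_V^2\le CJ/n$. For any $\theta^*\in\HH_V$ and $\theta=\hat\theta-\theta^*$, equation \eqref{normal} gives $\Delta(\theta,\theta)\le\|Z\|_V\|\theta\|_\Gamma+\Delta(\theta,\theta)^{1/2}\|\lambda-X_{\theta^*}\|_n$. Hence
\begin{equation}\label{basic}
\|\hat\theta-\theta^*\|_\Gamma\le2\|Z\|_V+\sqrt2\,\|\lambda-X_{\theta^*}\|_n .
\end{equation}
For $\theta^*$ from (A2), Lemma \ref{lem2}(a) gives $\E\|\lambda-X_{\theta^*}\|_n^2\le C\varepsilon^2$. By Lemma \ref{lem3}(a),
\[
\|\hat\mu^*-\mu^*\|_2\le\varepsilon+C\|\hat\theta-\theta^*\|_\Gamma,\qquad |\hat\nu^*-a^*(0)|\le C\sqrt A\,\|\hat\theta-\theta^*\|_\Gamma .
\]
Finally, (A2) at $t=t_0$ gives
\[
|a^*(0)-\nu^*|\le\varepsilon+B\|\mu^*-g^*(\cdot,0)\|_1\le C\sqrt A\,\varepsilon+B\|\mu^*\one_{(A,\infty)}\|_1 .
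\]
Both claims now follow from Markov's inequality.
\end{proof}

The next two lemmas concern finite memory. By Lemma \ref{lem3}(a) there is a unique $\zeta\in\HH$ with $\Gamma(\zeta,\theta)=L(\theta)$ for all $\theta\in\HH$. Let $\zeta_V$ be its $\Gamma$-orthogonal projection onto $\HH_V$. Both have norm at most $C$. We show that $\zeta$ has one derivative in the lag, however rough $\mu$ is. The reason is that a shift of the lag has the same effect as a shift of the time window.

\begin{lemma}\label{lem4}
For a spline space $V$ we have $\|\zeta-\zeta_V\|\le C/J$ and $\|\zeta_V\|_\infty\le C$.
\end{lemma}

\begin{proof}
Write $\zeta=(a,g)$ and $\|g\|_1=\sum_k\|g_k\|_1$. For an interval $I\subset[0,1]$ put $\theta=(0,g\one_I)$. The lag supports of $\theta$ and $\zeta-\theta$ are disjoint, so by Lemma \ref{lem2}(b)
\[
c\|g\one_I\|^2\le\Gamma(\theta,\theta)=L(\theta)-\Gamma(\zeta-\theta,\theta)\le C\|g\one_I\|_1\le C|I|^{1/2}\|g\one_I\| .
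\]
Thus
\begin{equation}\label{local}
\|g\one_I\|\le C|I|^{1/2},\qquad \|g\one_I\|_1\le C|I| .
\end{equation}

Let $0<\delta<1$. We extend the definitions of $X_\theta$ and $\Gamma$ to lags in $[0,2]$, and let $S$ shift the lag functions of an element of $\HH$ to the right by $\delta$. We can write $X_\theta(t)=\sum_kz_t^kY_k(t)$ with $Y_k(t)=a_k+\int g_k(t-s)^\intercal\dd N_s$, and then $X_{S\theta}(t)=\sum_kz_t^kY_k(t-\delta)$. So, after a change of variables, $\Gamma(S\theta,S\theta')$ differs from $\Gamma(\theta,\theta')$ only in that the weights $K(z)z^{k+k'}$ are shifted by $\delta/n$. These weights have bounded variation, and $\E Y_k(t)^2\le C\|\theta\|^2$. Therefore
\begin{equation}\label{shift}
|\Gamma(S\theta,S\theta')-\Gamma(\theta,\theta')|\le C\delta\|\theta\|\|\theta'\|\qquad(\theta,\theta'\in\HH).
\end{equation}

Split $\zeta-S\zeta=\varphi+\vartheta$, where $\varphi$ has lag support in $[\delta,1]$, $\vartheta$ has lag support in $[0,\delta)\cup(1,1+\delta]$, and both have zero baseline part. Then $\varphi=S\varphi'$ for some $\varphi'\in\HH$, and
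\[
\Gamma(\varphi,\varphi)=\big(L(\varphi)-L(\varphi')\big)+\big(\Gamma(\zeta,\varphi')-\Gamma(S\zeta,S\varphi')\big)-\Gamma(\vartheta,\varphi).
\]
Each of the three terms is at most $C\delta\|\varphi\|$. For the first this holds because $f$ is Lipschitz, for the second by \eqref{shift}, and for the third by Lemma \ref{lem2}(b) and \eqref{local}. Hence $\|\varphi\|\le C\delta$, that is, $\omega_1(g_k,\delta)\le C\delta$ for all $k$.

Jackson's inequality for splines, $\dist_{L^2}(g_k,V)\le C\omega_r(g_k,1/J)$, see \cite{DL1993}, now gives $\dist(\zeta,\HH_V)\le C/J$. The first claim follows from the equivalence of $\|\cdot\|_\Gamma$ and $\|\cdot\|$. On a cell $I$ the lag functions of $\zeta_V$ are polynomials. They are therefore bounded there by $C\sqrt J(\|g\one_I\|+\|\zeta-\zeta_V\|)\le C$.
\end{proof}

We also need a bound that holds with high probability. Put $W=[t_0-n-1,t_0+n]$ and
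\[
N^*=1+\sup_tN([t-1,t+1]\cap W),\qquad \Sigma(\theta,\theta')=\frac1n\int K(z_t)^2X_\theta(t)X_{\theta'}(t)\lambda(t)\dd t .
\]
The predictable variation of $Z(\theta)$ is $\Sigma(\theta,\theta)/n$.

\begin{lemma}\label{lem5}
Assume finite memory. Let $\max(2,\log n)\le p\le n$, and let $\GG$ be a subspace of $\HH$ of dimension at most $e^{2p}$. With probability at least $1-3e^{-2p}$ we have $N^*\le Cp$, and the forms $\Delta-\Gamma$ and $\Sigma-\E\Sigma$ have operator norm at most $Cp^4/\sqrt n$ on $\GG$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem2}(d), $\E e^{\eta N^*}\le Cn$. This gives the claim on $N^*$, and also $\|N^*\|_{L^{4p}}\le Cp$.

Let $G$ be the matrix of $\Delta$ or of $\Sigma$ in an orthonormal basis of $\GG$. Let $\xi_j$ be the union of the families whose ancestor is born in $(j-1,j]$. The $\xi_j$ are independent. Let $G_j$ be $G$ computed from $N-\xi_j$. For $|t-t_0|\le n$, both versions of $|X_\theta(t)|$ are at most
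\[
X_\theta^+(t)=|a(z_t)|+\int|g(t-s,z_t)|^\intercal\dd N_s ,
\]
and both versions of $\lambda(t)$ are at most $BN^*$. On any unit interval within this window, the $L^2$ norm of $X^+_\theta$ is at most $CN^*\|\theta\|$. Removing a point $s$ changes $X_\theta$ and $\lambda$ only on $(s,s+1]$. The change of $X_\theta$ has $L^2$ norm at most $C\|\theta\|$, and the change of $\lambda$ is at most $B$. Hence
\[
\|G-G_j\|_{\rm op}\le\frac Cn(N^*)^2\,\xi_j(W).
\]
By Lemma \ref{lem1}, the total size $|\xi_j|$ has a bounded exponential moment. Put $\kappa_j=(t_0-n-1-j)_+$. A child is at most one time unit younger than its parent, so $\xi_j(W)\le|\xi_j|\one_{\{|\xi_j|\ge\kappa_j\}}$. Thus $\|\xi_j(W)\|_{L^{2p}}\le Cpe^{-c\kappa_j/p}$. Also $\xi_j(W)=0$ for $j\ge t_0+n+1$.

For a random matrix $Y$ put $[Y]_p=(\E\|Y\|_{S_p}^p)^{1/p}$, where $S_p$ is the Schatten norm. By \cite[Proposition 4.3]{HNTW2022},
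\[
[Y+Y']_p^2\le[Y]_p^2+(p-1)[Y']_p^2\qquad\text{if }\E[Y'\mid Y]=0 .
\]
As in \cite{W2005}, we apply this to the martingale $\E[G\mid\xi_i,i\le j]$. Since $G_j$ does not depend on $\xi_j$, the $j$th increment has norm at most $2[G-G_j]_p$. On $\GG$ we have $\|\cdot\|_{\rm op}\le\|\cdot\|_{S_p}\le e^2\|\cdot\|_{\rm op}$. Therefore
\[
[G-\E G]_p^2\le4p\sum_j[G-G_j]_p^2\le\frac{Cp^7(n+p)}{n^2}\le\frac{Cp^7}n .
\]
Markov's inequality for the $p$th moment concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $P$ replace each lag function by its $L^2$ projection onto $V$, and put $\theta^*=P\theta^\dagger$. By (A3),
\[
\|\theta^*-\theta^\dagger\|\le C(\varepsilon_1+\varepsilon_2),\qquad \E\|\lambda-X_{\theta^\dagger}\|_n^2\le C\varepsilon_1^2,\qquad |L(\theta^\dagger)-L^*|\le C\varepsilon_1 .
\]
With $\theta'=\hat\theta-\theta^\dagger$, inequality \eqref{basic} gives $\|\theta'\|=O_P(\varepsilon_1+\varepsilon_2+\sqrt{J/n})$. We have $L(\theta')=\Gamma(\zeta,\theta')$, and $\zeta-\zeta_V$ is $\Gamma$-orthogonal to $\hat\theta-\theta^*$. Together with \eqref{normal} for $\theta=\zeta_V$ this yields
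\begin{equation}\label{dual}
L(\theta')=\Gamma(\zeta-\zeta_V,\theta^*-\theta^\dagger)+(\Gamma-\Delta)(\zeta_V,\theta')+\langle X_{\zeta_V},\lambda-X_{\theta^\dagger}\rangle_n+Z(\zeta_V).
\end{equation}
By Lemma \ref{lem4} the first term is at most $C(\varepsilon_1+\varepsilon_2)/J$. By Lemma \ref{lem3}(c) the second is $O_P(n^{-1/2})\|\theta'\|$. The third is $O_P(\varepsilon_1)$ by the Cauchy--Schwarz inequality, and the fourth is $O_P(n^{-1/2})$. This proves the first claim.

Under the additional conditions the first three terms are $o_P(n^{-1/2})$. Put $s_T^2=\E Z(\zeta_V)^2\le C/n$. Since $L\ne0$, we have $\|\zeta_V\|\ge\|\zeta\|-C/J\ge c$ for large $T$. Using $\lambda\ge1/B$ and Lemma \ref{lem3}(a) for the density proportional to $K^2$, we get $s_T^2\ge c/n$. Lemma \ref{lem5} with $p=\log n$ shows that the predictable variation of $Z(\zeta_V)/s_T$ tends to one in probability. Since $\|\zeta_V\|_\infty\le C$, Lemma \ref{lem2}(d) gives
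\[
\frac1{n^4s_T^4}\int K(z_t)^4\,\E[X_{\zeta_V}(t)^4\lambda(t)]\dd t\le\frac Cn .
\]
This implies Lindeberg's condition, and the martingale central limit theorem \cite{R1980} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(a) Put $J_0=R_T^{-1/\alpha}$, so that $h^\beta=J_0^{-\alpha}=\sqrt{J_0/n}=R_T$. For $\gamma=\infty$ take a spline space with $J\asymp J_0$. By Taylor's formula and Jackson's inequality, (A2) holds with $\varepsilon=CR_T$, and Theorem \ref{th1} applies.

Now let $\gamma<\infty$. Take for $A$ a power of two of order $R_T^{-2/(2\gamma-1)}$. Let $V$ consist of the piecewise polynomials of order $r$ with $\lceil J_02^{-i(2\gamma-1)/(4\alpha)}\rceil$ equal cells on each $I_i\subset[0,A]$. Then $J\le C(J_0+\log A)\le CJ_0$, and because $\gamma>1$,
\[
AJ/n\le CR_T^{2-2/(2\gamma-1)}\to0 .
\]
It remains to verify (A2) with $\varepsilon=CR_T$. The $L^2$ projection $P$ onto $V$ acts cell by cell, so it is also bounded on $L^1$. By Jackson's inequality on each $I_i$, for all $x$,
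\[
\|(I-P)\mu_1(\cdot\,;x)\|_2^2\le CJ_0^{-2\alpha}\sum_{i\ge0}2^{-i(2\gamma-1)/2}+CA^{1-2\gamma}\le CR_T^2 .
\]
Let $g^*$ be the projection of the Taylor polynomial of $x\mapsto\mu_1(\cdot\,;x)$ at $x_0$, of degree $\lceil\beta\rceil-1$. The first condition of (A2) follows.

For the second condition we need the smoothness of $\Lambda$. For $y\le0$ put $\Lambda_y=\Lambda(\cdot+yT)$, and define $\nu_y$ and $\M_y$ by replacing the rescaled time $x$ by $x+y$. Then $\Lambda_y=(I-\M_y)^{-1}\nu_y$ in the space of bounded functions on $(-\infty,T]$. The inverse has norm at most $B^2$, because $\sum_j\M^j\one\le B\Lambda$. The maps $y\mapsto\nu_y$ and $y\mapsto\M_y$ have bounded $\beta$-H\"older norm, in the sup norm and in the operator norm respectively. By the rules for differentiating inverses and products, so has $y\mapsto\Lambda_y$. As a polynomial in $x$, the function $g^*$ has coefficients that are bounded in $L^1$. Hence
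\[
x\mapsto\Lambda^{(1)}(xT)-\int g^*\big(u,(x-x_0)/h\big)^\intercal\Lambda(xT-u)\dd u
\]
has bounded $\beta$-H\"older norm on $[0,1]$. Taking for $a^*$ its Taylor polynomial at $x_0$ gives the second condition of (A2), with error $Ch^\beta$.

(b) Apply Theorem \ref{th2} with $\varepsilon_1=Ch^\beta$ and $\varepsilon_2=C$.

(c) It suffices to treat $\gamma=\infty$, the smallest class. Consider two parameters of finite memory that differ only in $(\nu_1,\mu_1)$, and only for $|x-x_0|\le h$. The two processes have the same law up to time $t_0-n$. By the likelihood formula of \cite{J1975}, their Kullback--Leibler divergence is $\E\int(\lambda\log(\lambda/\lambda')-\lambda+\lambda')\dd t$, where $\lambda$ and $\lambda'$ are the two intensities evaluated on the same path. By Lemma \ref{lem2}(a) this is at most
\begin{equation}\label{KL}
B\,\E\int(\lambda-\lambda')^2\dd t\le ChT\sup_x\big(|\nu_1(x)-\nu_1'(x)|^2+\|\mu_1(\cdot\,;x)-\mu_1'(\cdot\,;x)\|_2^2\big).
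\end{equation}
As reference point we take $\nu^{(l)}=1$ and $\mu^{(l,m)}=(2d)^{-1}\one_{[0,1]}$. Let $\psi\ge0$ be smooth, supported in $(-1,1)$, with $\psi(0)=1$.

For the kernel put $h=R_T^{1/\beta}$ and $J=\lceil R_T^{-1/\alpha}\rceil$. For $\omega\in\{0,1\}^J$ add to $\mu^{(1,1)}$ the function
\[
c_1R_T\,\psi\Big(\frac{x-x_0}h\Big)\sum_{j=1}^J\omega_j\psi(2Ju-2j+1).
\]
For small $c_1$ all these parameters lie in $\CC(\alpha,\beta,\infty)$. By the Varshamov--Gilbert lemma, at least $2^{J/8}$ of them have kernels at $x_0$ with mutual $L^2$ distances at least $cc_1R_T$. By \eqref{KL} their divergences from the reference point are at most $Cc_1^2hTR_T^2\le Cc_1^2J$. For small $c_1$, Fano's inequality \cite[Theorem 2.5]{T2009} gives the first bound.

For the baseline add
\begin{equation}\label{bump}
c_1h^\beta\psi\big((x-x_0)/h\big)
\end{equation}
to $\nu^{(1)}$. The divergence is at most $Cc_1^2Th^{2\beta+1}$. This is bounded for $h=T^{-1/(2\beta+1)}$, and the two-point bound \cite[Theorem 2.2]{T2009} gives the second claim.
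\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
We begin with a deterministic property of the rule \eqref{lepski}. Suppose that, for some $n_*\in\NN$ and $D\ge0$, we have $\|b_n-b\|\le\sigma_n+D$ for all $n\le n_*$. Then
\begin{equation}\label{lep2}
\|b_{\hat n}-b\|\le4\sigma_{n_*}+3D .
\end{equation}
Indeed, the criterion \eqref{lepski} is at most $\sigma_{n_*}+2D$ at $n_*$, and hence also at $\hat n$. If $\hat n<n_*$, the error is at most $\sigma_{\hat n}+D\le\sigma_{n_*}+3D$. If $\hat n\ge n_*$, then $\|b_{\hat n}-b_{n_*}\|\le3\sigma_{n_*}+2D$, and \eqref{lep2} follows again.

Let $\theta^\circ$ be the Taylor polynomial of $(\nu_1,\mu_1)$ at $x_0$, of degree $\lceil\beta\rceil-1$, written in the variable of the window under consideration. Put $D_n=\|\lambda-X_{\theta^\circ}\|_n$, computed with $K^+$. Then $\E D_n^2\le C(n/T)^{2\beta}$, and since $\NN$ is a geometric grid,
\begin{equation}\label{geom}
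\E\sum_{n\in\NN,\,n\le n_*}D_n^2\le C(n_*/T)^{2\beta}.
\end{equation}

For each $n\in\NN$ and both kernels $K^\pm$, apply Lemma \ref{lem5} with $p=\ell$. For $\GG$ take the span of $\theta^\circ$ and of all $\HH_{V_j}$ with $2^j\le T$. Let $\Omega$ be the intersection of the resulting events. As $n\ge e^{\sqrt\ell}$, on $\Omega$ and for large $T$ we have
\[
N^*\le C\ell,\qquad \Gamma/2\le\Delta\le2\Gamma,\qquad \Sigma(\theta,\theta)\le C\|\theta\|^2\quad\text{on }\GG .
\]
Bernstein's inequality for counting processes \cite{vdG1995} states that, for predictable $H$,
\[
\PP\Big(\Big|\int H\dd M\Big|>\sqrt{2vy}+2by,\ \ \sup|H|\le b,\ \ \int H^2\lambda\dd t\le v\Big)\le2e^{-y}.
\]
We use it with $y=3\ell$ and the kernel $K^+$, conditionally on the history up to $t_0$. If $\theta\in\GG$ depends only on this history, then on $\Omega$, except for a set of probability $2T^{-3}$,
\begin{equation}\label{bern}
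|Z(\theta)|\le C\|\theta\|\sqrt{\ell/n}+C\|\theta\|_\infty\ell^2/n .
\end{equation}
Below we need \eqref{bern} for $O(\sqrt T)$ pairs $(\theta,n)$, and we remove the exceptional sets from $\Omega$. Then $\PP(\Omega^c)\le C\ell T^{-2}$. Both estimators are bounded by $C\ell$, so $\Omega^c$ contributes $o(1/T)$ to the risks.

\emph{The kernel.} Choose $n_*\in\NN$ and $j_*$ with $n_*\asymp TR_T^{1/\beta}$ and $2^{j_*}\asymp R_T^{-1/\alpha}$, and write $\theta_*=\theta_{n_*,j_*}$. On the window $n_*$, interpolate $(\nu_1,\mu_1)$ in time at $q$ fixed nodes, and project the lag functions onto $V_{j_*}$. The result $\theta^*$ satisfies $\|\theta^*\|_\infty\le C$, $\|\theta^*-\theta^\circ\|\le CR_T$, and (A2) with $\varepsilon=CR_T$. So for large $T$ it lies in the convex set of step 1, and passing to the nearest point of that set does not increase the distance to $\theta^*$. By \eqref{basic},
\[
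\E\big[D_*^2\one_\Omega\big]\le CR_T^2,\qquad\text{where }D_*=\|\theta_*-\theta^\circ\|\text{ is computed for the window }n_* .
\]
Let $n\le n_*$, and now write all parameters for the window $n$. This does not increase the norm of $\theta_*-\theta^\circ$, so $\|X_{\theta_*}-\lambda\|_n\le CD_*+D_n$ on $\Omega$. Put $\theta=\bar\theta_n-\theta_*$. Since $\rho(\bar\theta_n)\le\rho(\theta_*)$,
\[
\|X_{\bar\theta_n}-\lambda\|_n^2\le\|X_{\theta_*}-\lambda\|_n^2+2Z(\theta).
\]
All candidates depend only on the data before $t_0$. We apply \eqref{bern} to all their differences, for which $\|\cdot\|_\infty\le2\ell$, and obtain on $\Omega$
\[
c\|\theta\|^2\le\|X_\theta\|_n^2\le4\|X_{\theta_*}-\lambda\|_n^2+C\|\theta\|\sqrt{\ell/n}+C\ell^3/n .
\]
The lag function of $\theta^\circ$ at $z=0$ is $\mu^*$. Hence, for large $T$,
\[
\|\bar g_n(\cdot,0)-\mu^*\|_2\le\|\theta\|+D_*\le\ell^2/\sqrt n+C(D_*+D_n).
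\]
We can now use \eqref{lep2} with $D=CD_*+C\max_{n\le n_*}D_n$. By \eqref{geom}, $\E[D^2\one_\Omega]\le CR_T^2$. Finally, $\sigma_{n_*}\asymp\ell^22^{-j_*/2}R_T=o(R_T)$. This proves the bound for $\tilde\mu$.

\emph{The baseline.} Choose $n_*\in\NN$ with $n_*/T\asymp(\ell/T)^{1/(2\beta+1)}$, and let $n\le n_*$. Here $J\asymp\sqrt n$. We use \eqref{dual} for $L(\theta)=a(0)$, with $\theta^\dagger=\theta^\circ$ and $\theta^*=P\theta^\circ$. Uniformly in $n$,
\[
\|\theta^*-\theta^\circ\|\le C\big((n/T)^\beta+J^{-\alpha}\big)=o(\ell^{-4}).
\]
The elements of a $\Gamma$-orthonormal basis of $\HH_V$ satisfy $\|\theta_i\|_\infty\le C\sqrt J$. So \eqref{bern} gives $\|Z\|_V\le C\sqrt{J\ell/n}+CJ\ell^2/n=o(\ell^{-4})$, and \eqref{basic} gives $\|\theta'\|\le o(\ell^{-4})+CD_n$ on $\Omega$. We bound the four terms of \eqref{dual} on $\Omega$. The first is $o(n^{-1/2})$ by Lemma \ref{lem4}. The second is at most $C\ell^4n^{-1/2}\|\theta'\|\le o(n^{-1/2})+D_n$ by Lemma \ref{lem5}. The third is at most $CD_n$. The fourth is at most $C\sqrt{\ell/n}$, by \eqref{bern} and Lemma \ref{lem4}, and this last constant depends only on $B,d,q,r$. Thus
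\[
|b_n-\nu^*|\le\tau_0\sqrt{\ell/n}+CD_n
\]
for large $T$. The bound for $\tilde\nu$ follows from \eqref{lep2} and \eqref{geom}.

\emph{The lower bound.} We follow the argument of \cite{L1990} and \cite{BL1996}. Let $\PP_0$ be the law at the reference point, which belongs to every class. Let $\PP_1$ be the law after adding \eqref{bump} with $h=(\ell/T)^{1/(2\beta+1)}$, and put $\delta=c_1h^\beta$. By \eqref{KL}, $\mathrm{KL}(\PP_1,\PP_0)\le Cc_1^2\ell$. For the given estimator $\check\nu$ put $E=\{|\check\nu-1|\ge\delta/2\}$. Chebyshev's inequality gives $\PP_0(E)\le T^{-\kappa'}$ for large $T$, where $\kappa'=\kappa-2\beta/(2\beta+1)>0$. By the data processing inequality,
\[
\PP_1(E)\le\frac{\mathrm{KL}(\PP_1,\PP_0)+\log2}{\kappa'\ell}\le\frac12
\]
if $c_1$ is small and $T$ is large. Under $\PP_1$ the target is $1+\delta$, so the mean squared error is at least $\delta^2/8$.
\end{proof}

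\begin{thebibliography}{99}

\bibitem{BM2016} Bacry, E. and Muzy, J.-F. (2016). First- and second-order statistics characterization of Hawkes processes and non-parametric estimation. \emph{IEEE Trans. Inform. Theory} 62, 2184--2202.

\bibitem{BCCK2015} Belloni, A., Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Some new asymptotic theory for least squares series: pointwise and uniform results. \emph{J. Econometrics} 186, 345--366.

\bibitem{BL1996} Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.} 24, 2524--2535.

\bibitem{CH2013} Chen, F. and Hall, P. (2013). Inference for a nonstationary self-exciting point process with an application in ultra-high frequency financial data modeling. \emph{J. Appl. Probab.} 50, 1006--1024.

\bibitem{CP2018} Clinet, S. and Potiron, Y. (2018). Statistical inference for the doubly stochastic self-exciting process. \emph{Bernoulli} 24, 3469--3493.

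\bibitem{D1996} Dahlhaus, R. (1996). On the Kullback--Leibler information divergence of locally stationary processes. \emph{Stochastic Process. Appl.} 62, 139--168.

\bibitem{DGL2025} Deschatre, T., Gruet, P. and Lotz, A. (2025). A non-local estimator for locally stationary Hawkes processes. arXiv:2506.02631.

\bibitem{DL1993} DeVore, R. A. and Lorentz, G. G. (1993). \emph{Constructive Approximation}. Springer.

\bibitem{DRR2020} Donnet, S., Rivoirard, V. and Rousseau, J. (2020). Nonparametric Bayesian estimation for multivariate Hawkes processes. \emph{Ann. Statist.} 48, 2698--2727.

\bibitem{DR2026} Duverger, M. and Rousseau, J. (2026). The Bernstein--von Mises theorem and efficiency for semiparametric inference in multivariate Hawkes processes. arXiv:2603.23655.

\bibitem{GL2011} Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.} 39, 1608--1632.

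\bibitem{HRR2015} Hansen, N. R., Reynaud-Bouret, P. and Rivoirard, V. (2015). Lasso and probabilistic inequalities for multivariate point processes. \emph{Bernoulli} 21, 83--143.

\bibitem{HO1974} Hawkes, A. G. and Oakes, D. (1974). A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} 11, 493--503.

\bibitem{HM2026} Herrera-Mar\'in, M. (2026). Minimax and adaptive inference for branching ratios under long memory. arXiv:2609.38267.

\bibitem{HNTW2022} Huang, D., Niles-Weed, J., Tropp, J. A. and Ward, R. (2022). Matrix concentration for products. \emph{Found. Comput. Math.} 22, 1767--1799.

\bibitem{J1975} Jacod, J. (1975). Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. \emph{Z. Wahrsch. Verw. Gebiete} 31, 235--253.

\bibitem{LP2018} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.

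\bibitem{L1990} Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.

\bibitem{M2017} Mammen, E. (2017). Nonparametric estimation of locally stationary Hawkes processes. arXiv:1707.04469.

\bibitem{MM2023} Mammen, E. and M\"uller, M. (2023). Nonparametric estimation of locally stationary Hawkes processes. \emph{Bernoulli} 29, 2062--2083.

\bibitem{R1980} Rebolledo, R. (1980). Central limit theorems for local martingales. \emph{Z. Wahrsch. Verw. Gebiete} 51, 269--286.

\bibitem{RBS2010} Reynaud-Bouret, P. and Schbath, S. (2010). Adaptive estimation for Hawkes processes; application to genome analysis. \emph{Ann. Statist.} 38, 2781--2822.

\bibitem{RS2019} Roueff, F. and von Sachs, R. (2019). Time-frequency analysis of locally stationary Hawkes processes. \emph{Bernoulli} 25, 1355--1385.

\bibitem{RSS2016} Roueff, F., von Sachs, R. and Sansonnet, L. (2016). Locally stationary Hawkes processes. \emph{Stochastic Process. Appl.} 126, 1710--1743.

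\bibitem{T2009} Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem{vdG1995} van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23, 1779--1801.

\bibitem{W2005} Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.

\end{thebibliography}

\end{document}
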